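\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Del}{\bigtriangleup}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\NTV}{\mathcal{NTV}_{\alpha}}
\newcommand{\WBP}{\mathcal{WBP}_{T^{\alpha}}}
\newcommand{\Edeep}{\mathcal{E}_{\alpha}^{\mathrm{deep}}}
\newcommand{\Edual}{\mathcal{E}_{\alpha}^{\mathrm{deep},\ast}}
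\newcommand{\Mdeep}{\mathcal{M}_{\mathbf{r}\text{-}\mathrm{deep}}}
\DeclareMathOperator{\qd}{qdist}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Two weight boundedness from weak type estimates]{A short proof of the
two weight theorem for $\alpha$-fractional singular integrals with an energy
side condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ and $\omega$ be locally finite positive Borel measures on $\R^n$
that share no point mass, and let $T^\alpha$ be a standard $\alpha$-fractional
singular integral, $0\le\alpha<n$. Sawyer, Shen and Uriarte-Tuero proved that,
under $\mathcal{A}_2^\alpha$ and quasienergy side conditions, quasicube testing
and quasiweak boundedness imply that $T^\alpha$ maps $L^2(\sigma)$ to
$L^2(\omega)$. We give a short self-contained proof. The two difficult terms,
the far form and the stopping form, satisfy elementary weak type estimates, and
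a single level set lemma upgrades both to strong type. This replaces the two
weight Poisson theorem as well as Lacey's bottom-up stopping time and
recursion. Of the side conditions, only the tailless $A_2^\alpha$ condition and
the deep quasienergy conditions are used. We also prove the converse part of
the theorem, the necessity of $\mathcal{A}_2^\alpha$, under one ellipticity
hypothesis for all $\alpha$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the two weight $T1$ theorem of Sawyer, Shen and
Uriarte-Tuero \cite[Theorem 1]{SaShUr}. That theorem derives the inequality
\begin{equation}\label{2wt}
\|T^\alpha(f\sigma)\|_{L^2(\omega)}\le\mathfrak{N}_{T^\alpha}\|f\|_{L^2(\sigma)}
\end{equation}
for a standard $\alpha$-fractional singular integral from Muckenhoupt, testing,
weak boundedness and energy conditions, all taken over the following sets.

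\begin{definition}
Fix a bijection $\Omega$ of $\R^n$ such that $\Omega$ and $\Omega^{-1}$ are
Lipschitz. A \emph{quasicube} is the image under $\Omega$ of a half open cube
with sides parallel to the axes. The side length $\ell(Q)$, the center $c_Q$
and the dilates $tQ$ of a quasicube $Q$ are carried over from that cube, and a
\emph{quasigrid} $\Omega\cD$ is the image of a dyadic grid $\cD$. We put
\[
\qd(E,F)\equiv\inf\{|\Omega^{-1}x-\Omega^{-1}y|_\infty:x\in E,\ y\in F\}.
\]
\end{definition}

The proof in \cite{SaShUr} follows the solution of the two weight problem for
the Hilbert transform, which began with Nazarov, Treil and Volberg \cite{NTV2},
continued in \cite{LaSaUr} and \cite{LaSaShUr}, and was completed by Lacey
\cite{Lac}. It has two hard parts. The \emph{far form} is reduced to a
functional energy inequality, which is obtained from Sawyer's two weight
Poisson theorem \cite{Saw1} after a long verification of its testing
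conditions. The \emph{stopping form} is split in two, and the larger piece is
bounded by Lacey's method, with a size functional, a bottom-up stopping time,
straddling and orthogonality lemmas, and a recursion over collections of pairs.

The arguments in \cite{Hyt2}, \cite{LaWi} and \cite{SaShUr2} have the same two
parts. The most economical version known to us is Sawyer's proof \cite{Saw2}
for the Hilbert transform. It removes the recursion over pairs, but it keeps a
bottom-up corona, and it uses the two weight theorem for potentials in place of
the Poisson theorem. Very recently Li, Shen, Volberg and Wick \cite{LiShVoWi}
proved the $T1$ theorem for the Riesz transforms with no energy condition. They
use cancellation against polynomials of higher degree and the special structure
of the Riesz kernel, so their theorem does not cover the general kernels of
smoothness $1+\delta$ treated here. See \cite{LiShSaWi} for a recent
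application of the theorem with energy side conditions.

Our proof has three ingredients.
\begin{enumerate}
\item A level set lemma on a tree of quasicubes (Lemma \ref{weakstrong}): a sum
satisfies a strong type bound if its single steps do and if all of its subsums
satisfy a weak type bound. We apply it once to the far form and once to the
stopping form.
\item The two weak type bounds (Sections \ref{secfar} and \ref{secstop}). These
are easy because they involve only the maximal quasicubes of a level set. Such
quasicubes are pairwise disjoint, so the energy condition applies to them
directly.
\item A Monotonicity Lemma with a single, additive, energy term (Lemma
\ref{mono}). No form has to be estimated a second time to account for a Taylor
remainder.
\end{enumerate}
The only results used without proof are $L^2$ martingale convergence and Doob's
$L^2$ maximal inequality.

\begin{remark}
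The framework of the proof is not new. Random grids, goodness, the estimates of
Section \ref{secNTV}, and the splitting off of a paraproduct and a stopping
form are due to Nazarov, Treil and Volberg \cite{NTV1}, \cite{NTV2}, and we
parametrize the grids as in \cite{Hyt1}. The corona that controls both averages
and energy comes from \cite{LaSaUr} and \cite{LaSaShUr}. The Taylor expansion
in Lemma \ref{mono} is that of Lacey and Wick \cite{LaWi}. Poisson operators
with holes were used by Hyt\"onen \cite{Hyt2}, and the expansion of a square in
Lemma \ref{weakPoisson} is familiar from Wolff's inequality \cite{HeWo}. Lemma
\ref{weakstrong} is modelled on Maz'ya's truncation method \cite{Maz}, on the
good-$\lambda$ method of Burkholder and Gundy \cite{BuGu}, and on the level set
argument in \cite{Saw1}. Liaw and Treil \cite{LiTr} earlier deduced the
tailless Muckenhoupt condition from bounds on separated supports. What we
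believe to be new is the reduction of both hard forms to weak type estimates,
together with the summation of the Taylor remainders in \eqref{esum}.
\end{remark}

\section{Statements of results}

We recall the definitions from \cite{SaShUr}. Throughout we write
\[
\kappa\equiv n-\alpha>0,\qquad |E|_\sigma\equiv\sigma(E),\qquad
\|f\|_\sigma\equiv\|f\|_{L^2(\sigma)}.
\]

\subsection{Standard fractional singular integrals}

A kernel $K$ is \emph{standard} if, for some $0<\delta\le1$,
\begin{equation}\label{CZ}
\begin{gathered}
|K(x,y)|\le C_{CZ}|x-y|^{-\kappa},\qquad
|\nabla_xK(x,y)|\le C_{CZ}|x-y|^{-\kappa-1},\\
|\nabla_xK(x,y)-\nabla_xK(x',y)|\le
C_{CZ}\frac{|x-x'|^\delta}{|x-y|^{\kappa+1+\delta}}
\quad\text{if }|x-x'|\le\tfrac12|x-y|,
\end{gathered}
\end{equation}
and the same holds for $K(y,x)$. A \emph{smooth truncation} with radii
$0<a<b<\infty$ is a kernel $\eta(|x-y|)K(x,y)$, where $\eta$ is smooth, is
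supported in $(a,b)$, equals $1$ on $[Ca,b/C]$, and satisfies
$|\eta^{(k)}(t)|\le Ct^{-k}$ for $0\le k\le2$. These kernels satisfy \eqref{CZ}
uniformly. If $T^\alpha$ has kernel $K$, then $\mathfrak{N}_{T^\alpha}$ denotes
the best constant in \eqref{2wt} over all smooth truncations. We write
$T^\alpha_\sigma f=T^\alpha(f\sigma)$.

The \emph{tangent line truncation} with radii $a<b$ has instead
$\eta(t)=t^\kappa\psi(t)$. Here $\psi(t)=t^{-\kappa}$ on $[a,b]$, and outside
$[a,b]$ the function $\psi$ is the positive part of its tangent line at the
nearer endpoint.

\subsection{Quasicube testing and quasiweak boundedness}

Let $\mathfrak{T}_{T^\alpha}$, $\mathfrak{T}^\ast_{T^\alpha}$ and $\WBP$ be the
best constants in
\begin{gather*}
\|\one_QT^\alpha_\sigma\one_Q\|_\omega\le\mathfrak{T}_{T^\alpha}|Q|_\sigma^{1/2},
\qquad
\|\one_QT^{\alpha,\ast}_\omega\one_Q\|_\sigma\le
\mathfrak{T}^\ast_{T^\alpha}|Q|_\omega^{1/2},\\
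|\langle T^\alpha_\sigma\one_Q,\one_{Q'}\rangle_\omega|\le
\WBP|Q|_\sigma^{1/2}|Q'|_\omega^{1/2},
\end{gather*}
for all quasicubes $Q,Q'$ with $\ell(Q')=\ell(Q)$ and $Q'\subset3Q\setminus Q$.
As in \cite{SaShUr}, these are required uniformly over tangent line
truncations; Section \ref{secproof} shows that smooth truncations would serve
equally well. The quasiweak boundedness property of \cite{SaShUr} also covers
pairs of comparable size, which we do not need.

\subsection{Poisson integrals and $\mathcal{A}_2^\alpha$}

For a quasicube $Q$ and a positive measure $\nu$ set
\begin{align*}
\mathrm{P}^\alpha(Q,\nu)&\equiv
\int\frac{|Q|^{1/n}\,d\nu(y)}{(|Q|^{1/n}+|y-c_Q|)^{\kappa+1}},&
\mathcal{P}^\alpha(Q,\nu)&\equiv
\int\frac{|Q|^{\kappa/n}\,d\nu(y)}{(|Q|^{1/n}+|y-c_Q|)^{2\kappa}},\\
A_2^\alpha&\equiv\sup_Q\frac{|Q|_\sigma|Q|_\omega}{|Q|^{2\kappa/n}},&
\mathcal{A}_2^\alpha&\equiv
\sup_Q\mathcal{P}^\alpha(Q,\sigma)\frac{|Q|_\omega}{|Q|^{\kappa/n}}.
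\end{align*}
A star on a constant means that $\sigma$ and $\omega$ are interchanged. Note
that $|Q|^{1/n}\approx\ell(Q)\approx\diam Q$ and that
$A_2^\alpha\lesssim\mathcal{A}_2^\alpha$.

\subsection{Weighted quasiHaar projections}

Members of a given quasigrid are called \emph{dyadic}, and $\pi^sI$ is the
dyadic ancestor of $I$ with side length $2^s\ell(I)$. Let $\E_I^\sigma f$ be
the $\sigma$-average of $f$ on $I$, taken to be $0$ if $|I|_\sigma=0$, and let
\[
\Del_I^\sigma f\equiv\sum_{Q:\ \pi Q=I}(\E_Q^\sigma f-\E_I^\sigma f)\one_Q,
\qquad M_\sigma f\equiv\sup_{I\text{ dyadic}}\one_I\,\E_I^\sigma|f|.
\]
For dyadic $L$, the expansion
$\one_Lf=(\E_L^\sigma f)\one_L+\sum_{I\subset L}\Del_I^\sigma f$ is orthogonal
in $L^2(\sigma)$. Doob's inequality is $\|M_\sigma f\|_\sigma\le2\|f\|_\sigma$.
With $\mathbf{x}$ the identity map of $\R^n$, we put
$\mathbf{m}_L\equiv\E_L^\omega\mathbf{x}$ and
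$\mathsf{P}_L^\omega\equiv\sum_{J\subset L}\Del_J^\omega$, so that
\begin{equation}\label{variance}
\|\mathsf{P}_L^\omega\mathbf{x}\|_\omega^2=\int_L|x-\mathbf{m}_L|^2\,d\omega
\lesssim\ell(L)^2|L|_\omega.
\end{equation}

\subsection{Good quasigrids and quasienergy conditions}

For dyadic $J\subset I$, write $J\Subset_\rr I$ if
\[
\ell(J)\le2^{-\rr}\ell(I)\quad\text{and}\quad
\qd(J,I^c)\ge\tfrac12\ell(J)^\varepsilon\ell(I)^{1-\varepsilon}.
\]
(This distance is unchanged if the Euclidean norm is used in defining $\qd$.)
We call $J$ \emph{good} if $J\Subset_\rr\pi^sJ$ for every $s>\rr$, and
\emph{bad} otherwise. Let $\Mdeep(I)$ be the collection of maximal
$J\Subset_\rr I$. Let $\mathsf{P}_J^{\mathrm{subgood},\omega}$ be the sum of
the projections $\mathsf{P}_L^\omega$ over the maximal good $L\subset J$.

\begin{definition}
Given $\gamma\ge2$, the \emph{deep quasienergy constant} $\Edeep$ is the best
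constant in
\[
\sum_i\sum_{J\in\Mdeep(I_i)}
\left(\frac{\mathrm{P}^\alpha(J,\one_{S\setminus\gamma J}\sigma)}{|J|^{1/n}}\right)^2
\|\mathsf{P}_J^{\mathrm{subgood},\omega}\mathbf{x}\|_\omega^2
\le(\Edeep)^2|S|_\sigma,
\]
taken over all quasigrids, all dyadic $S$, and all pairwise disjoint dyadic
$I_i\subset S$.
\end{definition}

Given $\gamma$, we fix any goodness parameters $\varepsilon$ and $\rr$ such
that
\begin{equation}\label{parameters}
0<\varepsilon\le\frac1{2(\kappa+1)},\qquad
2^{\rr(1-\varepsilon)}\ge2\gamma,\qquad
3n\sum_{s>\rr}2^{-\varepsilon s}\le\frac1{16}.
\end{equation}
Implied constants may depend on $n,\alpha,\delta,C_{CZ},\Omega,\gamma,
\varepsilon,\rr$ and the constant in the truncations. They never depend on the
measures or on the truncation radii.

\subsection{Statement of the Theorem}

Put
$\NTV\equiv\sqrt{A_2^\alpha}+\mathfrak{T}_{T^\alpha}
+\mathfrak{T}^\ast_{T^\alpha}+\WBP$.

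\begin{theorem}\label{main}
Let $0\le\alpha<n$, and let $\sigma$ and $\omega$ be locally finite positive
Borel measures on $\R^n$ that share no point mass.
\begin{enumerate}
\item Let $\gamma\ge2$ and let $\varepsilon,\rr$ satisfy \eqref{parameters}.
If $T^\alpha$ has a standard kernel, then
\[
\mathfrak{N}_{T^\alpha}\lesssim\NTV+\Edeep+\Edual.
\]
\item Let $T_1^\alpha,\dots,T_N^\alpha$ have standard kernels, and suppose that
$\mathbf{K}=(K_1,\dots,K_N)$ satisfies
\begin{equation}\label{elliptic}
|\mathbf{K}(x,y)|\ge c|x-y|^{-\kappa},\qquad x\ne y,
\end{equation}
for some $c>0$. Then, with a constant depending also on $c$ and $N$,
\[
\mathcal{A}_2^\alpha+\mathcal{A}_2^{\alpha,\ast}\lesssim
\mathfrak{N}_{\mathbf{T}^\alpha}^2\equiv\sum_{j=1}^N\mathfrak{N}_{T_j^\alpha}^2.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{SaShUr}. In part (1), the bound there has the
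larger constants $\mathcal{A}_2^\alpha+\mathcal{A}_2^{\alpha,\ast}$ in place of
$A_2^\alpha$, and
$\mathcal{E}_\alpha=((\Edeep)^2+(\mathcal{E}_\alpha^{\mathrm{refined}})^2)^{1/2}$
in place of $\Edeep$, and likewise for the dual. The refined constant plays no
role here.

In part (2), the hypothesis there for $\alpha<\frac n2$ is that for each unit
vector $\mathbf{u}$ some $j$ has $|K_j(x,x+t\mathbf{u})|\ge ct^{-\kappa}$. This
gives \eqref{elliptic} at once. For $\alpha\ge\frac n2$ the hypothesis is that
each of the $2^n$ open orthants has coefficients $\lambda_j$ with
$|\sum_j\lambda_jK_j(x,x+t\mathbf{u})|\ge ct^{-\kappa}$ for all unit
$\mathbf{u}$ in that orthant. By Cauchy--Schwarz this gives \eqref{elliptic}
when $y-x$ is in an open orthant, and then for all $x\ne y$ by continuity.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{secproof}

Part (2) is proved in Section \ref{secnec}. Here we reduce part (1) to
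Proposition \ref{goodprop}, whose proof occupies Sections
\ref{secmono}--\ref{secstop}. Assume that the right side in part (1) is finite.

Summing over a tiling by quasicubes $Q$ of side length $Ct$, we have
\begin{equation}\label{average}
\begin{split}
t^{-\kappa}\iint_{|x-y|\le t}|f(y)g(x)|\,d\sigma(y)\,d\omega(x)
&\le t^{-\kappa}\sum_Q\int_{3Q}|f|\,d\sigma\int_Q|g|\,d\omega\\
&\lesssim\sqrt{A_2^\alpha}\,\|f\|_\sigma\|g\|_\omega.
\end{split}
\end{equation}
A smooth and a tangent line truncation with the same radii differ by at most a
multiple of
$a^{-\kappa}\one_{|x-y|\le Ca}+b^{-\kappa}\one_{|x-y|\le Cb}$. By
\eqref{average}, every smooth truncation therefore has testing and quasiweak
boundedness constants $\lesssim\NTV$. We fix one smooth truncation, call it
$T$, and in the proof of part (1) let $K$ denote its kernel. Its norm
$\mathfrak{N}$ is finite, again by \eqref{average}.

\begin{proposition}\label{goodprop}
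Let $Q_0$ belong to a quasigrid, and let $\cI$ and $\cJ$ be finite collections
of good dyadic subquasicubes of $Q_0$. If $f=\sum_{I\in\cI}\Del_I^\sigma f$ and
$g=\sum_{J\in\cJ}\Del_J^\omega g$, then
\[
|\langle T_\sigma f,g\rangle_\omega|\lesssim
(\NTV+\Edeep+\Edual)\|f\|_\sigma\|g\|_\omega.
\]
\end{proposition}

\begin{proof}[Proof of part (1), given Proposition \ref{goodprop}]
Let $f$ and $g$ have compact support, with $\|f\|_\sigma=\|g\|_\omega=1$. Take
independent, uniformly distributed $\theta_j\in\{0,1\}^n$, $j\in\mathbb{Z}$.
Translate each standard dyadic cube $Q$ by $\sum_{2^j<\ell(Q)}2^j\theta_j$ and
apply $\Omega$. This produces a random quasigrid.

The quasicube $J$ obtained from $Q$ depends only on the $\theta_j$ with
$2^j<\ell(Q)$. Its relative position in $\pi^sJ$ depends only on the other
$\theta_j$, and is uniformly distributed over the $2^{sn}$ possibilities. So
the event that $J$ is bad is independent of the set $J$, and its probability is
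at most $\sum_{s>\rr}2n(\frac122^{s(1-\varepsilon)}+1)2^{-s}\le\frac1{16}$.
Hence
\[
X\equiv\sum_{J\text{ bad}}
\left(\|\Del_J^\sigma f\|_\sigma^2+\|\Del_J^\omega g\|_\omega^2\right)
\]
has expectation at most $\frac18$. Almost surely some dyadic $Q_0$ contains the
supports of $f$ and $g$. Fix a quasigrid that has such a $Q_0$ and has
$X\le\frac18$.

Write $f=f_0+f_{\mathrm{good}}+f_{\mathrm{bad}}$, where
$f_0=(\E_{Q_0}^\sigma f)\one_{Q_0}$ and the other two terms collect the
$\Del_I^\sigma f$ with $I\subset Q_0$ good and bad respectively. Do the same
for $g$. Then
\begin{align*}
\langle T_\sigma f,g\rangle_\omega={}&
\langle T_\sigma f_0,g\rangle_\omega+\langle T_\sigma(f-f_0),g_0\rangle_\omega
+\langle T_\sigma f_{\mathrm{good}},g_{\mathrm{good}}\rangle_\omega\\
&+\langle T_\sigma f_{\mathrm{bad}},g-g_0\rangle_\omega
+\langle T_\sigma f_{\mathrm{good}},g_{\mathrm{bad}}\rangle_\omega.
\end{align*}
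Testing on $Q_0$ bounds the first two terms. Proposition \ref{goodprop} extends
to infinite sums by continuity and bounds the third. The last two add up to at
most $\mathfrak{N}\sqrt{2X}\le\frac12\mathfrak{N}$ in absolute value. Take the
supremum over $f$ and $g$ and absorb $\frac12\mathfrak{N}$.
\end{proof}

\section{Necessity of the $\mathcal{A}_2^\alpha$ conditions}\label{secnec}

We prove part (2). Let $B=B(z,t)$ be a ball. By \eqref{CZ} and \eqref{elliptic}
there is $C_1\ge2$ such that
$|\mathbf{K}(x,y)-\mathbf{K}(z,y)|\le\frac12|\mathbf{K}(z,y)|$ whenever
$x\in B$ and $|y-z|\ge C_1t$. For such $y$,
\[
\left|\int_B\mathbf{K}(x,y)\,d\omega(x)\right|\ge
\frac c2\,|B|_\omega|y-z|^{-\kappa}.
\]
On any bounded set of such $y$, the integral equals
$\mathbf{T}^{\alpha,\ast}_\omega\one_B(y)$ for a suitable smooth truncation.
Squaring and integrating against $\sigma$ gives
\begin{equation}\label{tail}
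|B|_\omega\int_{|y-z|\ge C_1t}\frac{d\sigma(y)}{|y-z|^{2\kappa}}
\lesssim\mathfrak{N}_{\mathbf{T}^\alpha}^2.
\end{equation}

Now fix a quasicube $Q$. As there is no common point mass, the diagonal is
$\omega\times\sigma$-null. So $|Q|_\omega|Q|_\sigma$ is the sum of the masses
of the sets
\[
W_k\equiv\{(x,y)\in Q\times Q:2^k<|x-y|\le2^{k+1}\},\qquad2^k\le\diam Q.
\]
Tile $\R^n$ by ordinary cubes of diameter $2^k/(4C_1)$, and consider the pairs
of tiles $(P,P')$ for which $P\times P'$ meets $W_k$. Each tile occurs in
boundedly many pairs. Each pair satisfies
$|P|_\omega|P'|_\sigma\lesssim\mathfrak{N}_{\mathbf{T}^\alpha}^22^{2k\kappa}$,
by \eqref{tail} with $z\in P$ and $t=2^k/(2C_1)$. Therefore
\[
|W_k|_{\omega\times\sigma}\lesssim\mathfrak{N}_{\mathbf{T}^\alpha}2^{k\kappa}
\sum_{(P,P')}\sqrt{|P\cap Q|_\omega|P'\cap Q|_\sigma}
\lesssim\mathfrak{N}_{\mathbf{T}^\alpha}2^{k\kappa}\sqrt{|Q|_\omega|Q|_\sigma}.
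\]
Since $\kappa>0$ we can sum in $k$, and we obtain
$A_2^\alpha\lesssim\mathfrak{N}_{\mathbf{T}^\alpha}^2$.

Finally, take $B=B(c_Q,t)\supset Q$ with $t\approx\ell(Q)$. In
\[
\mathcal{P}^\alpha(Q,\sigma)\frac{|Q|_\omega}{|Q|^{\kappa/n}}
=|Q|_\omega\int\frac{d\sigma(y)}{(|Q|^{1/n}+|y-c_Q|)^{2\kappa}},
\]
use $A_2^\alpha$ for $|y-c_Q|<C_1t$ and \eqref{tail} for the remaining $y$.
This gives $\mathcal{A}_2^\alpha\lesssim\mathfrak{N}_{\mathbf{T}^\alpha}^2$.
The hypotheses are unchanged on passing to adjoints, so the same bound holds
for $\mathcal{A}_2^{\alpha,\ast}$.\qed

\section{Monotonicity lemma and Energy lemma}\label{secmono}

From now on the quasigrid and $Q_0,\cI,\cJ,f,g$ are those of Proposition
\ref{goodprop}, and all named quasicubes are dyadic. It is convenient to
normalize the Poisson integral as
\[
p(I,h)\equiv\int k_I|h|\,d\sigma\approx
\frac{\mathrm{P}^\alpha(I,|h|\sigma)}{|I|^{1/n}},\qquad
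k_I(y)\equiv(\ell(I)+\qd(y,I))^{-\kappa-1}.
\]
This is a seminorm in $h$. If $I'\subset I$, then
$\qd(y,I)\le\qd(y,I')\le\qd(y,I)+\ell(I)-\ell(I')$, and so
\begin{gather}
p(I,h)\le p(I',h)\le(\ell(I)/\ell(I'))^{\kappa+1}p(I,h),\label{P1}\\
p(I',h)\le2^{\kappa+1}p(I,h)\quad
\text{if $h(y)=0$ whenever }\qd(y,I)<\ell(I).\label{P2}
\end{gather}

Choose $\Lambda\ge1$, depending on $n$ and $\Omega$, so that
$\qd(y,J)\ge\Lambda\ell(J)$ implies $\dist(y,J)\ge3\diam J$. Then fix an
integer $\rho\ge\rr+2$ with $2^{\rho(1-\varepsilon)}\ge2\Lambda$. Thus
\begin{equation}\label{separation}
\qd(J,(\pi^\rho J)^c)\ge\Lambda\ell(J)\qquad\text{for good }J.
\end{equation}

\subsection{The monotonicity lemma}

Define $e_J\ge0$ by
\[
e_J^2\equiv\|\Del_J^\omega\mathbf{x}\|_\omega^2
+\ell(J)^{-2\delta}\int_J|x-\mathbf{m}_J|^{2+2\delta}\,d\omega(x).
\]
Keeping the exponent $2+2\delta$ is what makes the second term summable over
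all scales.

\begin{lemma}[Monotonicity]\label{mono}
If $h$ is bounded and $h(y)=0$ whenever $\qd(y,J)<\Lambda\ell(J)$, then
\begin{equation}\label{monoest}
\|\Del_J^\omega T_\sigma h\|_\omega\lesssim e_J\,p(J,h).
\end{equation}
Moreover, for every $L$,
\begin{equation}\label{esum}
\sum_{J\subset L}e_J^2\lesssim\|\mathsf{P}_L^\omega\mathbf{x}\|_\omega^2
\lesssim\ell(L)^2|L|_\omega.
\end{equation}
\end{lemma}

\begin{proof}
Quasicubes with $|J|_\omega=0$ can be ignored. Let $h(y)\ne0$. The point
$\mathbf{m}_J$ lies in the closed convex hull of $J$, so
$|y-\mathbf{m}_J|\ge2\diam J$ and
$|y-\mathbf{m}_J|\approx\ell(J)+\qd(y,J)$. By \eqref{CZ}, for $x\in J$,
\[
K(x,y)=K(\mathbf{m}_J,y)+\nabla_xK(\mathbf{m}_J,y)\cdot(x-\mathbf{m}_J)
+O\left(k_J(y)\frac{|x-\mathbf{m}_J|^{1+\delta}}{\ell(J)^\delta}\right).
\]
The projection $\Del_J^\omega$ kills constants and is a contraction on
$L^2(\one_J\omega)$. Hence
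$\|\Del_J^\omega K(\cdot,y)\|_\omega\lesssim e_Jk_J(y)$, and Minkowski's
inequality gives \eqref{monoest}.

In \eqref{esum}, the terms $\|\Del_J^\omega\mathbf{x}\|_\omega^2$ add up to
$\|\mathsf{P}_L^\omega\mathbf{x}\|_\omega^2$. For the other terms, let
$x\in L$ and put
\[
D(x)\equiv\sup_{J:\ x\in J\subset L}|x-\mathbf{m}_J|
\le|x-\mathbf{m}_L|+M_\omega(\one_L|\mathbf{x}-\mathbf{m}_L|)(x).
\]
Since also $|x-\mathbf{m}_J|\lesssim\ell(J)$, we have
\[
\sum_{J:\ x\in J\subset L}\frac{|x-\mathbf{m}_J|^{2+2\delta}}{\ell(J)^{2\delta}}
\lesssim\sum_{J\ni x}\min\left\{\ell(J)^2,
\frac{D(x)^{2+2\delta}}{\ell(J)^{2\delta}}\right\}\lesssim D(x)^2.
\]
Integrate over $L$, and apply Doob's inequality and \eqref{variance}.
\end{proof}

We record the usual decay from goodness. If $J$ is good, $J\cap Q=\emptyset$
and $\ell(J)=2^{-s}\ell(Q)$ with $s\ge-1$, then
\begin{equation}\label{decay}
e_J\,p(J,\one_Q)\lesssim2^{-s/2}
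\frac{\ell(Q)\,|Q|_\sigma|J|_\omega^{1/2}}{(\ell(Q)+\qd(J,Q))^{\kappa+1}}.
\end{equation}
Indeed, $\ell(J)+\qd(J,Q)\gtrsim2^{-\varepsilon s}(\ell(Q)+\qd(J,Q))$. This is
trivial for $s\le\rr$, and for $s>\rr$ it follows from goodness because
$Q\subset(\pi^sJ)^c$. Now use $e_J\lesssim2^{-s}\ell(Q)|J|_\omega^{1/2}$ and
$\varepsilon(\kappa+1)\le\frac12$.

\subsection{The energy lemma}

Define a finitely supported measure $\mu$ on the set of dyadic quasicubes by
\[
\mu(\{I\})\equiv\sum_{J\in\cJ:\ \pi^\rho J=I}e_J^2,
\]
and let $\widehat I$ be the set of all dyadic $I'\subset I$. By \eqref{esum},
\begin{equation}\label{mubox}
\mu(\widehat I)\lesssim\ell(I)^2|I|_\omega.
\end{equation}

\begin{lemma}[Energy]\label{energy}
There is a constant $\sE\lesssim\Edeep$ such that, for pairwise disjoint
$I_i\subset S$,
\begin{equation}\label{E1}
\sum_i\mu(\widehat{I_i})\,p(I_i,\one_{S\setminus I_i})^2
\le\sum_i\int_{\widehat{I_i}}p(I,\one_{S\setminus I_i})^2\,d\mu(I)
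\le\sE^2|S|_\sigma.
\end{equation}
For pairwise disjoint $I_i\subset3S$,
\begin{equation}\label{E2}
\sum_i\mu(\widehat{I_i})\,p(I_i,\one_{S\setminus I_i})^2
\lesssim(\sE^2+A_2^\alpha)|S|_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{E1} follows from \eqref{P1}. If $J\in\cJ$ and
$\pi^\rho J\subset I_i$, then $J\Subset_\rr I_i$, so $J$ lies in some
$W\in\Mdeep(I_i)$. By \eqref{parameters}, $\qd(W,I_i^c)\ge\gamma\ell(W)$. Hence
$\gamma W\subset I_i$, and \eqref{P1} and \eqref{P2} give
\[
p(\pi^\rho J,\one_{S\setminus I_i})\le p(J,\one_{S\setminus I_i})
\lesssim p(W,\one_{S\setminus\gamma W}).
\]
Applying \eqref{esum} to the maximal good $L\subset W$, we get
\[
\sum_{J\in\cJ:\ J\subset W}e_J^2\lesssim
\|\mathsf{P}_W^{\mathrm{subgood},\omega}\mathbf{x}\|_\omega^2.
\]
Now \eqref{E1} follows from the definition of $\Edeep$.

In \eqref{E2}, the terms with $I_i\supset S$ vanish, and those with
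$I_i\subset S$ are covered by \eqref{E1}. By \eqref{P1} and \eqref{decay}, the
remaining terms add up to at most
\[
\sum_{s\ge0}\sum_{\substack{J\in\cJ:\ J\subset3S\setminus S\\
\ell(J)=2^{-s}\ell(S)}}e_J^2\,p(J,\one_S)^2
\lesssim\sum_{s\ge0}2^{-s}\frac{|S|_\sigma^2|3S|_\omega}{\ell(S)^{2\kappa}}
\lesssim A_2^\alpha|S|_\sigma.\qedhere
\]
\end{proof}

\section{Preliminaries of NTV type}\label{secNTV}

We may assume $|Q_0|_\sigma>0$. Let
\[
\cT\equiv\{Q_0\}\cup\{Q:\pi Q\in\cI,\ |Q|_\sigma>0\}.
\]
This collection is finite, and every member other than $Q_0$ has a good parent.
Put $a_{Q_0}\equiv0$, and $a_Q\equiv\E_Q^\sigma f-\E_{\pi Q}^\sigma f$ for the
other $Q\in\cT$. For $I\in\cI$ and $S\in\cT$ we have, with all sums over
$Q\in\cT$,
\begin{equation}\label{telescope}
\Del_I^\sigma f=\sum_{\pi Q=I}a_Q\one_Q,\qquad
\|\Del_I^\sigma f\|_\sigma^2=\sum_{\pi Q=I}|a_Q|^2|Q|_\sigma,\qquad
\E_S^\sigma f=\sum_{Q\supset S}a_Q.
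\end{equation}

\begin{lemma}\label{NTVlemma}
We have
\[
\sum_{\substack{Q\in\cT,\ J\in\cJ\\ \ell(J)\le2\ell(Q),\ \pi^\rho J\not\subset Q}}
|a_Q|\,|\langle T_\sigma\one_Q,\Del_J^\omega g\rangle_\omega|
\lesssim\NTV\|f\|_\sigma\|g\|_\omega.
\]
\end{lemma}

\begin{proof}
Write $\ell(J)=2^{-s}\ell(Q)$, where $s\ge-1$.

\textbf{The near case}: $\qd(J,Q)<\Lambda\ell(J)$. Then $s<\rho$, since
otherwise $Q$ would be disjoint from $\pi^\rho J$, contrary to
\eqref{separation}. So each $Q$ is paired with boundedly many $J$, and
conversely. Cut $Q$ and $J$ into boundedly many quasicubes $Q'$ and $J'$ of
side length $\frac12\ell(J)$. We have
\[
|\langle T_\sigma\one_{Q'},\one_{J'}\rangle_\omega|
\lesssim\NTV|Q'|_\sigma^{1/2}|J'|_\omega^{1/2},
\]
by testing if $J'=Q'$, by quasiweak boundedness if $J'\subset3Q'\setminus Q'$,
and by the size of the kernel and $A_2^\alpha$ otherwise. As $\Del_J^\omega g$
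is constant on each $J'$, the term indexed by $(Q,J)$ is
$\lesssim\NTV|a_Q||Q|_\sigma^{1/2}\|\Del_J^\omega g\|_\omega$. Sum these by
Cauchy--Schwarz.

\textbf{The separated case}: $\qd(J,Q)\ge\Lambda\ell(J)$. Define the integer
$t\ge0$ by $2^t\ell(Q)\le\ell(Q)+\qd(J,Q)<2^{t+1}\ell(Q)$, and let
$R=\pi^tQ$. Then $J\subset9R$. By \eqref{monoest} and \eqref{decay}, the term
indexed by $(Q,J)$ is at most a multiple of
\[
2^{-s/2-t}\ell(R)^{-\kappa}\,|a_Q||Q|_\sigma\,
|J|_\omega^{1/2}\|\Del_J^\omega g\|_\omega.
\]
For fixed $s,t,R$, the $Q$ that occur are disjoint subsets of $R$, and the $J$
that occur are disjoint subsets of $9R$. So these terms add up to at most a
multiple of
\[
2^{-s/2-t}\sqrt{A_2^\alpha}\,
\Big(\sum_Q|a_Q|^2|Q|_\sigma\Big)^{1/2}
\Big(\sum_J\|\Del_J^\omega g\|_\omega^2\Big)^{1/2}.
\]
For fixed $s,t$, each $Q$ occurs for one $R$ and each $J$ for at most $9^n$ of
them. Sum in $R$ by Cauchy--Schwarz, and then sum in $s$ and $t$.
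\end{proof}

\section{Corona decomposition and splitting}\label{seccorona}

Expand $\langle T_\sigma f,g\rangle_\omega=\sum_{I,J}
\langle T_\sigma\Del_I^\sigma f,\Del_J^\omega g\rangle_\omega$. Up to terms
bounded in Lemma \ref{NTVlemma}, the part with $\ell(J)\le\ell(I)$ equals
\[
\sB_{\mathrm{below}}\equiv\sum_{J\in\cJ:\ \pi^\rho J\subset Q_0}
\langle T_\sigma\varphi_{\pi^\rho J},\Del_J^\omega g\rangle_\omega,
\qquad\text{where }\varphi_I\equiv\sum_{Q\in\cT:\ Q\supset I}a_Q\one_Q.
\]
The part with $\ell(I)<\ell(J)$ reduces in the same way to the dual form
$\sB_{\mathrm{above}}$. By symmetry it suffices to bound
$\sB_{\mathrm{below}}$. The diagram shows how it will be split, and which
constants control each piece.
\[
\begin{array}{ccccc}
\langle T_\sigma f,g\rangle_\omega&&&&\\
\downarrow&&&&\\
\sB_{\mathrm{below}}&+&\sB_{\mathrm{above}}&+&\text{remaining pairs}\\
\downarrow&&\fbox{dual}&&\fbox{$\NTV$}\\[4pt]
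\sB_{\mathrm{para}}&-&\sB_{\mathrm{stop}}&+&\sB_{\mathrm{far}}\\
\fbox{$\NTV$}&&\fbox{$\sE$}&&\fbox{$\sE+\sqrt{A_2^\alpha}$}
\end{array}
\]

\subsection{The corona}

We construct $\cF\subset\cT$ from the top down, starting with $Q_0$. Given
$F\in\cF$, put $\alpha_F\equiv\E_F^\sigma|f|$. The $\cF$-children of $F$ are
the maximal $Q\in\cT$ with $Q\subsetneq F$ that violate at least one of the
inequalities
\begin{equation}\label{corona}
\E_Q^\sigma|f|\le4\alpha_F,\qquad
\int_{\widehat Q}p(I,\one_{F\setminus Q})^2\,d\mu(I)\le4\sE^2|Q|_\sigma.
\end{equation}
The children that violate the first inequality have total $\sigma$-measure at
most $\frac14|F|_\sigma$. By \eqref{E1}, so do those that violate the second.
Thus the part of $F$ outside its children has measure at least
$\frac12|F|_\sigma$. These parts are pairwise disjoint, and
$M_\sigma f\ge\alpha_F$ on $F$, so
\begin{equation}\label{qorth}
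\sum_{F\in\cF}\alpha_F^2|F|_\sigma\le2\|M_\sigma f\|_\sigma^2\le8\|f\|_\sigma^2.
\end{equation}
For $I\subset Q_0$, let $\pi_\cT I$ and $\pi_\cF I$ be the smallest members of
$\cT$ and of $\cF$ that contain $I$. Both inequalities in \eqref{corona} hold
for every $Q$ in the corona
\[
\cC_F\equiv\{Q\in\cT:\pi_\cF Q=F\}.
\]

\subsection{The paraproduct, stopping and far forms}

Let $I\subset Q_0$ and $F=\pi_\cF I$. By \eqref{telescope},
\begin{gather*}
\varphi_I=(\E_{\pi_\cT I}^\sigma f)\one_F-\varphi_I^{\mathrm{stop}}
+\varphi_I^{\mathrm{far}},\\
\varphi_I^{\mathrm{stop}}\equiv
\sum_{Q\in\cC_F:\ I\subset Q\subsetneq F}a_Q\one_{F\setminus Q},\qquad
\varphi_I^{\mathrm{far}}\equiv\one_{F^c}\varphi_I.
\end{gather*}
Accordingly
$\sB_{\mathrm{below}}=\sB_{\mathrm{para}}-\sB_{\mathrm{stop}}+\sB_{\mathrm{far}}$.
Since $\pi_\cT I\in\cC_F$, the coefficient of $\one_F$ has absolute value at
most $4\alpha_F$. Testing and \eqref{qorth} then give
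\begin{equation}\label{para}
|\sB_{\mathrm{para}}|\le4\Big(\sum_{F\in\cF}\alpha_F^2\sum_{J\subset F}
\|\Del_J^\omega T_\sigma\one_F\|_\omega^2\Big)^{1/2}\|g\|_\omega
\lesssim\NTV\|f\|_\sigma\|g\|_\omega.
\end{equation}
The functions $\varphi_I^{\mathrm{stop}}$ and $\varphi_I^{\mathrm{far}}$ vanish
on $I$. So \eqref{separation} allows us to apply \eqref{monoest} to them for
each $J\in\cJ$ with $\pi^\rho J=I$. By \eqref{P1} we have
$p(J,\cdot)\lesssim p(I,\cdot)$ for such $J$, and Cauchy--Schwarz yields
\begin{equation}\label{reduce}
|\sB_\bullet|\lesssim
\Big(\int_{\widehat{Q_0}}p(I,\varphi_I^\bullet)^2\,d\mu(I)\Big)^{1/2}\|g\|_\omega,
\qquad\bullet\in\{\mathrm{stop},\mathrm{far}\}.
\end{equation}
It remains to estimate these two integrals.

\section{From weak type to strong type}\label{secweak}

Let $\cS\subset\cT$ have a member $S_0$ that contains all the others. For
$Q\in\cS\setminus\{S_0\}$, let $Q^+$ be the smallest member of $\cS$ that
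strictly contains $Q$. Suppose that for each such $Q$ we are given a bounded
function $\xi_Q$ that vanishes outside $Q_0\setminus Q$. For $\cG\subset\cS$
and any dyadic $I$, define
\[
u_\cG(I)\equiv p\Big(I,\sum_{Q:\ Q\supset I,\ Q^+\in\cG}\xi_Q\Big),
\]
an empty sum being zero. The $\xi_Q$ need not have the same sign.

\begin{lemma}\label{weakstrong}
Suppose that there are numbers $c(G)\ge0$, $G\in\cS$, such that
\begin{align}
\int u_{\{G\}}^2\,d\mu&\le c(G)&&\text{for all }G\in\cS,\label{onestep}\\
\lambda^2\mu\{u_\cG>\lambda\}&\le\sum_{G\in\cG}c(G)
&&\text{for all }\cG\subset\cS\text{ and }\lambda>0.\label{weak}
\end{align}
Then
\[
\int u_\cS^2\,d\mu\lesssim\sum_{G\in\cS}c(G),
\]
with a constant depending only on $\kappa$ and $\rho$.
\end{lemma}

\begin{proof}
Put $u\equiv u_\cS$ and $v\equiv\max_{G\in\cS}u_{\{G\}}$. Fix $I$ with
$u(I)>0$, and let $S_0=G_0\supsetneq G_1\supsetneq\dots\supsetneq G_m$ be the
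members of $\cS$ that contain $I$; note that $m\ge1$. Set $\nu_0\equiv0$ and
$\nu_j\equiv\xi_{G_1}+\dots+\xi_{G_j}$. Then
\[
u(G_j)=p(G_j,\nu_j),\qquad u(I)=p(I,\nu_m),\qquad
v(I)=\max_{1\le j\le m}p(I,\xi_{G_j}).
\]

We first show that there is $C_0=C_0(\kappa,\rho)$ with
\begin{equation}\label{maxprinciple}
p(I,\nu_{j+1})\le C_0\big(u(G_j)+v(I)\big),\qquad0\le j<m.
\end{equation}
Let $i=\max\{j-\rho,0\}$. If $i=0$ then $\nu_i=0$. If $i>0$, then $\pi G_j$ is
good and lies at least $\rho-1>\rr$ levels below $G_i$. Hence
$\qd(G_j,G_i^c)\ge\frac12\ell(\pi G_j)=\ell(G_j)$, while $\nu_i$ vanishes on
$G_i$. In both cases \eqref{P2} applies to $\nu_i$ and the pair $I\subset G_j$.
Using it and then \eqref{P1}, we get
\[
2^{-\kappa-1}p(I,\nu_i)\le p(G_j,\nu_i)\le u(G_j)+p(G_j,\nu_j-\nu_i)
\le u(G_j)+\rho v(I).
\]
Since $p(I,\nu_{j+1}-\nu_i)\le(\rho+1)v(I)$, this proves \eqref{maxprinciple}.

Now let $B\equiv2C_0+1$, and define
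\[
u^\ast(G)\equiv\max\{u(G'):G\subset G'\in\cS\},\qquad
\cG_\lambda\equiv\{G\in\cS:\lambda<u^\ast(G)\le B\lambda\}.
\]
We claim that
\begin{equation}\label{inclusion}
\{u>B\lambda\}\subset\{v>\lambda\}\cup\{u_{\cG_\lambda}>\lambda\}.
\end{equation}
Suppose that $u(I)>B\lambda$ and $v(I)\le\lambda$. Let $j_1$ be the least $j$
with $u(G_j)>\lambda$, and let $j_2$ be the least $j$ with $u(G_j)>B\lambda$.
Take either index to be $m$ if there is no such $j$. As $u(G_0)=0$, we have
$1\le j_1\le j_2\le m$. For $j<m$, the quasicube $G_j$ belongs to $\cG_\lambda$
exactly when $j_1\le j<j_2$. Therefore
\[
u_{\cG_\lambda}(I)=p(I,\nu_{j_2}-\nu_{j_1})\ge p(I,\nu_{j_2})-p(I,\nu_{j_1}).
\]
Here $p(I,\nu_{j_2})>B\lambda$, because it equals $u(I)$ if $j_2=m$ and is at
least $u(G_{j_2})$ by \eqref{P1} if $j_2<m$. Also
$p(I,\nu_{j_1})\le2C_0\lambda$, by \eqref{maxprinciple} with $j=j_1-1$. This
proves \eqref{inclusion}.

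A given $G$ belongs to $\cG_\lambda$ only when
$u^\ast(G)/B\le\lambda<u^\ast(G)$. So \eqref{inclusion}, \eqref{weak} and
\eqref{onestep} give
\begin{align*}
\frac1{B^2}\int u^2\,d\mu=\int_0^\infty2\lambda\,\mu\{u>B\lambda\}\,d\lambda
&\le\int v^2\,d\mu+2\int_0^\infty\sum_{G\in\cG_\lambda}c(G)\,\frac{d\lambda}\lambda\\
&\le(1+2\log B)\sum_{G\in\cS}c(G).\qedhere
\end{align*}
\end{proof}

\section{Control of the far form by energy modulo $A_2^\alpha$}\label{secfar}

\begin{proposition}\label{farprop}
We have
\[
\int_{\widehat{Q_0}}p(I,\varphi_I^{\mathrm{far}})^2\,d\mu(I)
\lesssim(\sE^2+A_2^\alpha)\|f\|_\sigma^2.
\]
\end{proposition}

\subsection{The weak type Poisson inequality}

\begin{lemma}\label{weakPoisson}
For $h\in L^2(\sigma)$ and $\lambda>0$,
\[
\lambda^2\mu\{I\subset Q_0:p(I,\one_{I^c}h)>\lambda\}
\lesssim(\sE^2+A_2^\alpha)\|h\|_\sigma^2.
\]
\end{lemma}

\begin{proof}
Let $I_i$ be the maximal quasicubes in the level set, and put
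$m_i\equiv\mu(\widehat{I_i})$. Discard those with $m_i=0$, so that finitely
many remain. The level set has measure at most $\sum_im_i$, and
\[
\lambda\sum_im_i\le\int|h|V\,d\sigma,\qquad
\text{where }V\equiv\sum_im_ik_{I_i}\one_{I_i^c}.
\]
By Cauchy--Schwarz it is enough to prove
\begin{equation}\label{Vbound}
\int V^2\,d\sigma\lesssim(\sE+\sqrt{A_2^\alpha})\sqrt{A_2^\alpha}\,\sum_im_i.
\end{equation}

For dyadic $R$, put $m(R)\equiv\sum_{I_i\subset3R}m_i$. Given $y$, let $R_i$ be
the smallest dyadic $R\ni y$ with $I_i\subset3R$. By minimality,
$\ell(I_i)+\qd(y,I_i)\ge\frac12\ell(R_i)$, and so
$k_{I_i}(y)\lesssim\ell(R_i)^{-\kappa-1}$. Expand $V(y)^2$ as a sum over pairs
$(i,j)$. At the cost of a factor $2$ we keep only the pairs with
$R_j\subset R_i$, and for these both $I_i$ and $I_j$ lie in $3R_i$. Thus
\[
V(y)^2\lesssim\sum_{R\ni y}\frac{m(R)}{\ell(R)^{\kappa+1}}
\sum_{I_j\subset3R}m_jk_{I_j}(y)\one_{I_j^c}(y).
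\]
Integrating, and then using Cauchy--Schwarz in $j$ together with \eqref{E2}, we
obtain
\begin{equation}\label{Vsquare}
\begin{split}
\int V^2\,d\sigma&\lesssim\sum_R\frac{m(R)}{\ell(R)^{\kappa+1}}
\sum_{I_j\subset3R}m_j\,p(I_j,\one_{R\setminus I_j})\\
&\lesssim(\sE+\sqrt{A_2^\alpha})
\sum_R\frac{m(R)^{3/2}|R|_\sigma^{1/2}}{\ell(R)^{\kappa+1}}.
\end{split}
\end{equation}
For fixed $R$, list the $I_i\subset3R$ in order of increasing side length, and
let $s_i$ be the sum of their masses up to and including $m_i$. By
\eqref{mubox} and disjointness, $s_i\lesssim\ell(I_i)^2|3R|_\omega$. Hence
\[
m(R)^{3/2}=\frac32\int_0^{m(R)}\sqrt t\,dt
\le\frac32\sum_{I_i\subset3R}m_i\sqrt{s_i}
\lesssim|3R|_\omega^{1/2}\sum_{I_i\subset3R}m_i\,\ell(I_i).
\]
The last sum over $R$ in \eqref{Vsquare} is therefore at most a multiple of
\[
\sqrt{A_2^\alpha}\,\sum_im_i\sum_{R:\ I_i\subset3R}\frac{\ell(I_i)}{\ell(R)}
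\lesssim\sqrt{A_2^\alpha}\,\sum_im_i.
\]
Here we used that $I_i\subset3R$ forces $\ell(R)\ge\frac13\ell(I_i)$, and holds
for at most $3^n$ quasicubes $R$ of each size. This proves \eqref{Vbound}.
\end{proof}

\subsection{Proof of Proposition \ref{farprop}}

We apply Lemma \ref{weakstrong} with
\[
\cS=\cF,\qquad\xi_F=\alpha_{F^+}\one_{F^+\setminus F}.
\]
Suppose that $I\subset F\in\cF\setminus\{Q_0\}$ and $y\in F^+\setminus F$. Let
$S$ be the smallest member of $\cT$ that contains both $I$ and $y$. Then
$F\subsetneq S\subset F^+$, so $S\in\cC_{F^+}$. By \eqref{telescope} and
\eqref{corona}, $|\varphi_I(y)|=|\E_S^\sigma f|\le4\alpha_{F^+}$. The sets
$F^+\setminus F$ with $F\supset I$ partition $Q_0\setminus\pi_\cF I$, and so
\[
p(I,\varphi_I^{\mathrm{far}})\le4u_\cF(I).
\]
For $G\in\cF$, inequality \eqref{E1} gives
\[
\int u_{\{G\}}^2\,d\mu=\alpha_G^2\sum_{F:\ F^+=G}\int_{\widehat F}
p(I,\one_{G\setminus F})^2\,d\mu(I)\le\sE^2\alpha_G^2|G|_\sigma.
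\]
For $\cG\subset\cF$, let $h\equiv\max_{G\in\cG}\alpha_G\one_G$. The functions
$\xi_F$ that occur in $u_\cG(I)$ live on disjoint subsets of $I^c$, and each is
at most $h$. Hence $u_\cG(I)\le p(I,\one_{I^c}h)$, and Lemma \ref{weakPoisson}
gives
\[
\lambda^2\mu\{u_\cG>\lambda\}\lesssim(\sE^2+A_2^\alpha)\|h\|_\sigma^2
\le(\sE^2+A_2^\alpha)\sum_{G\in\cG}\alpha_G^2|G|_\sigma.
\]
So \eqref{onestep} and \eqref{weak} hold with
$c(G)=C(\sE^2+A_2^\alpha)\alpha_G^2|G|_\sigma$. Lemma \ref{weakstrong} and
\eqref{qorth} complete the proof.\qed

\section{The stopping form}\label{secstop}

\begin{proposition}\label{stopprop}
We have
\[
\int_{\widehat{Q_0}}p(I,\varphi_I^{\mathrm{stop}})^2\,d\mu(I)
\lesssim\sE^2\|f\|_\sigma^2.
\]
\end{proposition}

For $\cG\subset\cT$, define the quasiHaar projection
\[
f_\cG\equiv\sum_{I\in\cI:\ \pi_\cT I\in\cG}\Del_I^\sigma f,
\qquad\text{so that}\qquad
\|f_\cG\|_\sigma^2=\sum_{G\in\cG}\|f_{\{G\}}\|_\sigma^2.
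\]
Fix $F\in\cF$. We will apply Lemma \ref{weakstrong} with
\[
\cS=\cC_F,\qquad\xi_Q=a_Q\one_{F\setminus Q},\qquad
c(G)=160\,\sE^2\|f_{\{G\}}\|_\sigma^2.
\]
Every member of $\cT$ that lies between $F$ and a member of $\cC_F$ is itself
in $\cC_F$. Consequently $Q^+=\pi_\cT(\pi Q)$ for $Q\in\cC_F\setminus\{F\}$.
The one step bound \eqref{onestep} now follows from \eqref{corona} and
\eqref{telescope}:
\[
\int u_{\{G\}}^2\,d\mu=\sum_{Q\in\cC_F:\ Q^+=G}|a_Q|^2\int_{\widehat Q}
p(I,\one_{F\setminus Q})^2\,d\mu(I)\le4\sE^2\|f_{\{G\}}\|_\sigma^2.
\]

\subsection{The weak type inequality}

Fix $\cG\subset\cC_F$ and $\lambda>0$. For $I\subset F$ put
\[
b(I)\equiv\max\{|\E_Q^\sigma f_\cG|:I\subset Q\in\cC_F\}.
\]
Let $S$ be the smallest member of $\cC_F$ that contains $I$. For $y\in F$, let
$S_y$ be the smallest member of $\cC_F$ that contains both $I$ and $y$. The
martingale differences of $f_\cG$ telescope:
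\[
\sum_{Q:\ Q\supset I,\ Q^+\in\cG}\xi_Q(y)
=\sum_{Q:\ S\subset Q\subsetneq S_y,\ Q^+\in\cG}a_Q
=\E_S^\sigma f_\cG-\E_{S_y}^\sigma f_\cG.
\]
The left side vanishes unless $y\in F\setminus I$. Hence
\begin{equation}\label{pointwise}
u_\cG(I)\le2b(I)\,p(I,\one_{F\setminus I}).
\end{equation}

Let $I_i$ be the maximal quasicubes with $u_\cG(I_i)>\lambda$. They are
pairwise disjoint and lie in $F$. Put
$w_i\equiv\mu(\widehat{I_i})\,p(I_i,\one_{F\setminus I_i})^2$. These numbers
satisfy a Carleson condition on the corona: for $Q\in\cC_F$,
\begin{align*}
\sum_{I_i\subset Q}w_i
&\le2\int_{\widehat Q}p(I,\one_{F\setminus Q})^2\,d\mu(I)
+2\sum_{I_i\subset Q}\mu(\widehat{I_i})\,p(I_i,\one_{Q\setminus I_i})^2\\
&\le10\,\sE^2|Q|_\sigma.
\end{align*}
The first line uses \eqref{P1}, and the second uses \eqref{corona} and
\eqref{E1}.

If $b(I_i)>t$, then $I_i$ lies in one of the maximal $Q\in\cC_F$ with
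$|\E_Q^\sigma f_\cG|>t$. These $Q$ are disjoint subsets of
$\{M_\sigma f_\cG>t\}$, and so
\[
\sum_{i:\ b(I_i)>t}w_i\le10\,\sE^2\,|\{M_\sigma f_\cG>t\}|_\sigma.
\]
Integrate this against $2t\,dt$. Together with \eqref{pointwise} and Doob's
inequality, the result gives
\begin{align*}
\lambda^2\mu\{u_\cG>\lambda\}\le\sum_i\mu(\widehat{I_i})\,u_\cG(I_i)^2
&\le4\sum_ib(I_i)^2w_i\\
&\le40\,\sE^2\|M_\sigma f_\cG\|_\sigma^2\le160\,\sE^2\|f_\cG\|_\sigma^2,
\end{align*}
which is \eqref{weak}.

\subsection{Completion of the proof}

If $\pi_\cF I=F$, then $p(I,\varphi_I^{\mathrm{stop}})=u_{\cC_F}(I)$. Lemma
\ref{weakstrong} therefore yields
\[
\int_{\{I\subset Q_0:\ \pi_\cF I=F\}}p(I,\varphi_I^{\mathrm{stop}})^2\,d\mu(I)
\lesssim\sE^2\|f_{\cC_F}\|_\sigma^2.
\]
The coronas partition $\cT$, so
$\sum_{F\in\cF}\|f_{\cC_F}\|_\sigma^2=\|f\|_\sigma^2$. Summing in $F$ proves
Proposition \ref{stopprop}.

By \eqref{para}, \eqref{reduce} and Propositions \ref{farprop} and
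\ref{stopprop},
\[
|\sB_{\mathrm{below}}|\lesssim(\NTV+\Edeep)\|f\|_\sigma\|g\|_\omega.
\]
The same argument with the measures interchanged bounds $\sB_{\mathrm{above}}$,
with $\Edual$ in place of $\Edeep$. Together with Lemma \ref{NTVlemma} and its
dual, this proves Proposition \ref{goodprop}, and hence Theorem
\ref{main}.\qed

\end{document}
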